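\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Sprouts is PSPACE-complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Sprouts is PSPACE-complete}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Problems, reductions and completeness}
\keywords{Sprouts, impartial games, Sprague--Grundy values, PSPACE}
\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb,booktabs,tikz}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\pc}[1]{[\mathtt{#1}]}
\newcommand{\st}{{\ast}}
\crefname{claim}{Claim}{Claims}
\crefname{observation}{Observation}{Observations}

\begin{document}

\maketitle

\begin{abstract}
  We prove that deciding the winner of a position of \textsc{Sprouts}, the pencil-and-paper game invented by Conway and Paterson in 1967, is \PSPACE-complete.
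  Three lives per region are enough for hardness, which is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

\textsc{Sprouts} was invented by Conway and Paterson in 1967, and popularized the same year by Gardner~\cite{Gardner67}.
It has become a standard example of a game whose simple rules resist analysis~\cite{WW}.
The complexity of deciding its winner has remained unknown.

A \emph{position} is a plane multigraph of maximum degree at most~3.
Its vertices are called \emph{spots}, and its faces \emph{regions}.
A spot of degree $d$ has $3-d$ \emph{lives}, and is \emph{live} if $d<3$.
A move draws a curve between two spots, or from a spot to itself, and puts a new spot on this curve.
The curve may not cross anything, and no degree may exceed~3.
A player who cannot move loses.
A \emph{starting position} consists of isolated spots.
We also write \textsc{Sprouts} for the problem of deciding whether the player to move wins a given position.

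Most of the literature is about starting positions.
Applegate, Jacobson, and Sleator~\cite{AJS91} solved them up to 11 spots, and conjectured that the first player wins with $n$ spots exactly when $n \equiv 3,4,5 \pmod 6$.
Their computations were greatly extended by Lemoine and Viennot~\cite{LV15}, and recently by \v{C}\'{\i}\v{z}ek, Balko, and Schmid~\cite{CBS25}.
Baird and Schweitzer~\cite{BS10} proved \NP-completeness for questions on the number of moves that can be played from a given position.
As far as we know, deciding the winner was not even known to be \NP-hard.

\begin{theorem}\label{thm:main}
  \textsc{Sprouts} is \PSPACE-complete.
  It remains so on positions that are reachable from a starting position, and in which the spots of each region have at most three lives in total.
\end{theorem}

Three cannot be lowered to two, unless $\mathsf P=\PSPACE$.
With at most two lives per region, no new spot can ever be used.
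The game is then \textsc{Arc Kayles} on a union of paths and cycles, which dynamic programming on Sprague--Grundy values solves in polynomial time.

We build on the idea with which Bonnet~\cite{Bonnet26} proved that \textsc{Arc Kayles} is \PSPACE-complete.
As in that game, a player who disregards the intended simulation cannot be defeated quickly, since each move only has a local effect.
Bonnet isolates a large class of positions whose Sprague--Grundy values obey a formula.
He then adds a special vertex, all of whose moves lead into or next to that class.
These moves refute any deviation, and one of them wins for the right player once the simulated game is decided.

His construction relies on bicliques, and on a special vertex that is adjacent to every clause gadget.
Neither is available here: the position is planar, and a spot lies on at most two regions.
We thus need a different formula.
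Moreover, our counterpart of the special vertex can test only one place, so the outcome of the simulated game has to be carried there, along wires that neither player can afford to damage.

\subparagraph*{Proof outline.}
With three lives per region, \textsc{Sprouts} is a game on a subcubic planar graph.
We assemble this graph from short paths.
The key lemma (\cref{lem:formula}) says that, outside of a few configurations, the Sprague--Grundy value is the xor of the values of these paths, corrected by 6 for each \emph{clash}, a certain kind of contact between two of them.
All these values lie between 0 and~7.

A gadget on four vertices, the \emph{switch}, can change the formula by any of $1,2,3,4,6,7$.
Hence both players have to change it by exactly~5 at each turn.
The useful moves with this effect advance a signal along a wire, and the first player wins if a signal reaches the switch.
We finally encode \textsc{Hex} with such signals.

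\subparagraph*{Open questions.}
\cref{thm:main} does not bear on the conjecture about starting positions.
We do not know the complexity of mis\`ere \textsc{Sprouts}, where our use of Sprague--Grundy values breaks down.
Our reduction also needs cycles, and we leave open the case where the regions and the live spots between them form a forest.

\section{Preliminaries}\label{sec:prelim}

An \emph{option} of a position is a position reachable from it in one move.
We denote bitwise xor by $\oplus$.

\subsection{Sprague--Grundy values}

The \emph{value} $\sg(P)$ of a position $P$ is the least nonnegative integer that is not the value of an option of~$P$.
The player to move loses if and only if $\sg(P)=0$, and the value of a disjoint union is the xor of the values of its parts~\cite{Sprague35,Grundy39}.
We will compute values with the following standard criterion.

\begin{lemma}\label{lem:criterion}
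  Let $\mathcal K$ be a set of positions, and let $\Phi$ map $\mathcal K$ to the nonnegative integers.
  Suppose that for every $P \in \mathcal K$:
  \begin{description}
    \item[(a)] every option $Q \in \mathcal K$ of $P$ satisfies $\Phi(Q) \neq \Phi(P)$;
    \item[(b)] every option $Q \notin \mathcal K$ of $P$ has an option $P' \in \mathcal K$ with $\Phi(P')=\Phi(P)$;
    \item[(c)] for every $0 \leqslant x<\Phi(P)$, some option $Q \in \mathcal K$ of $P$ satisfies $\Phi(Q)=x$.
  \end{description}
  Then $\sg=\Phi$ on $\mathcal K$.
\end{lemma}
\begin{proof}
  We use induction on the length of a longest play from $P$.
  By (c), all values below $\Phi(P)$ occur among the options of $P$.
  By (a), the value $\Phi(P)$ does not occur among those in~$\mathcal K$.
  By (b), any other option has itself an option of value $\Phi(P)$, so its value is different.
\end{proof}

\subsection{The \textsc{Planar Hex} game}

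An instance of \textsc{Planar Hex} is a connected plane graph $\Lambda$, two vertices $s \neq s'$, and a set $U \subseteq V(\Lambda) \setminus \{s,s'\}$ of \emph{free} vertices.
The other vertices belong to Maker.
Maker and Breaker claim free vertices in turn, Maker first.
Maker wins if she ends up owning all the vertices of a path from $s$ to $s'$.

Reisch~\cite{Reisch81} proved that deciding the winner of a \textsc{Hex} position is \PSPACE-complete.
This is a special case of \textsc{Planar Hex}: take the adjacency graph of the cells, add a vertex for each border of the player to move, delete the cells of the opponent, and keep the component of~$s$.
Owning an extra vertex never hurts.
So a winning strategy can still be followed if the opponent skips turns or gives vertices away.

\subsection{Stub graphs}

A \emph{stub graph} is a simple graph whose vertices may also carry \emph{stubs} (half-edges), with at most three edges and stubs at each vertex.
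The \emph{degree} counts both.
A move \emph{at} a vertex deletes two of its edges and stubs, and then gives it one new stub.
The next lemma rests on the known fact that the shape of a region with at most three lives is irrelevant~\cite{LV15,CB21}.

\begin{lemma}\label{lem:stub}
  Given a planar stub graph $\Gamma$, one can compute in polynomial time a \textsc{Sprouts} position of the same value, that is reachable from a starting position and has at most three lives per region.
\end{lemma}
\begin{proof}
  Replace each stub by an edge to a new leaf, and discard isolated vertices.
  Thicken a plane drawing so that each vertex becomes a disc, adjacent discs share one boundary arc, and discs do not otherwise meet.
  The boundaries of the discs form a cubic plane multigraph.
  Take its vertices as a starting position, and draw each of its edges as a move.
  There is now a spot with one life on every shared arc, and on every unshared arc.

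  We get rid of the latter spots by playing in the regions outside of the discs.
  Each such region has at least two live spots.
  While this holds, we join two of them.
  If some boundary component has two distinct live spots, we join two consecutive ones along that boundary, which cuts off a region whose only live spot is the new one.
  Otherwise we join two boundary components, which does not split the region.
  In the end a single spot remains.
  It is a new spot, and it shares no region with another live spot.

  The usable spots now correspond to the edges and stubs of $\Gamma$.
  Every region with two or more live spots is a disc bounded by a cycle, with at most three live spots, each having one life.
  A move kills two of them and splits the disc.
  One half contains the new spot and the third live spot, if there is one.
  The other half contains no live spot but the new one.
  This is precisely a move in the stub graph, and it preserves the description above.
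\end{proof}

\subsection{Pieces and links}

No move can be made at a vertex of degree~1.
If such a vertex has an edge, we always delete the vertex and turn the edge into a stub at its other endpoint.
We also ignore vertices of degree~0.
A vertex is \emph{safe} if it has a stub, and \emph{open} otherwise.
Safe vertices stay safe.

A \emph{piece} is a connected component of the subgraph induced by the open vertices.
Its \emph{ports} are the edges that join it to safe vertices.
Two ports that meet at a safe vertex form a \emph{link}.
A \emph{spare}, written $\st$, is an edge between two safe vertices, or a stub beyond the first one at a vertex.
There are four kinds of moves:
\begin{itemize}
  \item \emph{play} an open vertex, that is, move at it;
  \item \emph{cut} a port, that is, delete it by a move at its safe endpoint;
  \item \emph{double cut} a link, which deletes its two ports and creates one spare;
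  \item delete one spare.
\end{itemize}
Indeed, a move at a safe vertex that uses two, one, or zero ports changes the number of spares by $+1$, $0$, or $-1$, respectively.
So only the pieces, the links, and the number of spares matter.

All our pieces are paths $v_1v_2\cdots$, and we denote them by their sequence of degrees.
For instance, $\pc{322}$ has two ports at $v_1$, none at $v_2$, and one at $v_3$.
The \emph{value} of a piece is its value when none of its ports is in a link.
A spare has value~1.
The \emph{type} of a port is the xor of the value of its piece and the value of what remains when this port is cut.
\Cref{tab:pieces} lists all the pieces that will occur, with all their options.
Since the pieces are paths, no move creates a link.

\begin{table}[ht]
\caption{The pieces and their options, up to symmetry. The last column gives the types of the ports, in the order of the cuts.}
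\label{tab:pieces}
\centering\footnotesize
\begin{tabular}{@{}lllcl@{}}
\toprule
Piece & Cut a port at & Play & Value & Types\\
\midrule
$\pc2$ & $v_1$: $\st$ & $v_1$: nothing & 2 & 3\\
$\pc3$ & $v_1$: $\pc2$ & $v_1$: $\st$ & 0 & 2\\
$\pc{22}$ & $v_1$: $\st$ & $v_1$: $\st$ & 0 & 1\\
$\pc{222}$ & $v_1$: $\pc2$ & $v_1$: $\st$; \ $v_2$: $\st\st$ & 3 & 1\\
$\pc{2222}$ & $v_1$: $\pc{22}$ & $v_1$: $\pc2$; \ $v_2$: $\st\st$ & 1 & 1\\
$\pc{32}$ & $v_1$: $\pc{22}$; \ $v_2$: $\st\st$ & $v_1$: $\pc2$ or $\st\st$; \ $v_2$: $\pc2$ & 1 & 1, 1\\
$\pc{33}$ & $v_1$: $\pc{32}$ & $v_1$: $\pc3$ or $\pc2\st$ & 2 & 3\\
$\pc{322}$ & $v_1$: $\pc{222}$; \ $v_3$: $\pc3$ & $v_1$: $\pc{22}$ or $\st\st$; \ $v_2$: $\pc2\st$; \ $v_3$: $\st\st$ & 1 & 2, 1\\
$\pc{323}$ & $v_1$: $\pc{322}$ & $v_1$: $\pc{32}$ or $\st\st\st$; \ $v_2$: $\pc2\pc2$ & 2 & 3\\[2pt]
$\pc{3222}$ & $v_1$: $\pc{2222}$; \ $v_4$: $\pc{32}$ & $v_1$: $\pc{222}$ or $\pc2\st$; \ $v_2$: $\pc2\st$; & 2 & 3, 3\\
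 & & $v_3$: $\st\st\st$; \ $v_4$: $\pc3$ & & \\[2pt]
$\pc{2322}$ & $v_1$: $\pc{22}\st$; \ $v_2$: $\pc{2222}$; & $v_1$: $\pc{222}$; \ $v_2$: $\pc{22}\st$ or $\pc2\st$ or $\st\st\st$; & 0 & 1, 1, 1\\
 & $v_4$: $\pc{32}$ & $v_3$: $\pc{22}\st$; \ $v_4$: $\pc2\st$ & & \\[2pt]
$\pc{3322}$ & $v_1$: $\pc{2322}$; \ $v_2$: $\pc{3222}$; & $v_1$: $\pc{322}$ or $\pc{222}\st$; \ $v_3$: $\pc{32}\st$; \ $v_4$: $\pc3\st$; & 3 & 3, 1, 1\\
 & $v_4$: $\pc{33}$ & $v_2$: $\pc2\pc{22}$ or $\pc3\st$ or $\pc2\st\st$ & & \\
\bottomrule
\end{tabular}
\end{table}

Let $b(P) \in \{0,1,2,3\}$ be the xor of the values of the pieces and spares of~$P$.
The \emph{basic shift} of a move from $P$ to $Q$ is $b(P) \oplus b(Q)$, and we always denote it by~$t$.
A double cut of ports of types $\tau$ and $\tau'$ has $t=\tau \oplus \tau' \oplus 1$, and every other move has $t \neq 0$.
Call a link a \emph{clash} if its ports have types 2 and~3.
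Then $t=0$ holds exactly for the double cuts of clashes.

\section{Hardness of Sprouts}

We first determine the values of a large class of positions.
We then deduce which moves the players can afford, and finally give the reduction.

\subsection{Networks and their values}

We use three gadgets; see \cref{fig:gadgets}.
\begin{itemize}
  \item A \emph{relay} is a piece $\pc{323}$. Its two \emph{sides} are the pairs of ports at $v_1$ and at $v_3$. A \emph{source} is a relay that starts with one port already cut, so as a piece $\pc{322}$.
  \item A \emph{plain connector} is a piece $\pc{222}$, whose \emph{ends} are its two ports. A \emph{special connector} is a piece $\pc{3322}$, whose ends are the port $a$ at $v_2$ and the port $k$ at $v_4$.
  \item The \emph{switch} consists of four pieces $h_1=\pc2$, $h_2=\pc2$, $c=\pc3$, $h_3=\pc2$, with the three links $h_1h_2$, $h_2c$, and $ch_3$.
\end{itemize}

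\begin{figure}[ht]
\centering
\begin{tikzpicture}[o/.style={circle,fill,inner sep=1.6pt},s/.style={circle,draw,fill=white,inner sep=1.4pt},font=\small]
  \draw (-.4,.4) node[s]{} -- (0,0) node[o]{} -- (-.4,-.4) node[s]{};
  \draw (0,0) -- (.5,0) node[o]{} -- (1,0);
  \draw (1.4,.4) node[s]{} -- (1,0) node[o]{} -- (1.4,-.4) node[s]{};
  \node at (.5,-1) {relay};
  \draw (2.2,0) node[s]{} -- (2.7,0) node[o]{} -- (3.2,0) node[o]{} -- (3.7,0) node[o]{} -- (4.2,0) node[s]{};
  \node at (3.2,-1) {plain connector};
  \draw (5,.4) node[s]{} -- (5.4,0) node[o]{} -- (5,-.4) node[s]{};
  \draw (5.4,0) -- (5.9,0) node[o]{} -- (6.4,0) node[o]{} -- (6.9,0) node[o]{} -- (7.4,0) node[s]{};
  \draw (5.9,0) -- (5.9,.55) node[s]{};
  \node at (6.08,.3) {$a$}; \node at (7.15,.22) {$k$};
  \node at (6.2,-1) {special connector};
  \draw (8.2,0) node[s]{} -- (8.7,0) node[o]{} -- (9.2,0) node[s]{} -- (9.7,0) node[o]{} -- (10.2,0) node[s]{} -- (10.7,0) node[o]{} -- (11.2,0) node[s]{} -- (11.7,0) node[o]{} -- (12.2,0) node[s]{};
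  \draw (10.7,0) -- (10.7,.55) node[s]{};
  \node at (8.7,-.33) {$h_1$}; \node at (9.7,-.33) {$h_2$}; \node at (10.7,-.33) {$c$}; \node at (11.7,-.33) {$h_3$};
  \node at (10.2,-1) {switch};
\end{tikzpicture}
\caption{The gadgets. Open vertices are black. Safe vertices are white, and each has one stub, which is not drawn. Two ports are linked by identifying their white endpoints.}
\label{fig:gadgets}
\end{figure}

A \emph{network} consists of relays, connectors, one switch, and possibly some unlinked pieces $\pc2$ and spares, subject to the following conditions.
\begin{description}
  \item[(N1)] Each connector has its ends linked to two distinct relays, except for one plain connector, the \emph{last connector}. It joins a relay, the \emph{last relay}, to the remaining port of $h_3$. There is no other link outside of the switch.
  \item[(N2)] Each relay is either \emph{simple}, with at most one link per side, or a \emph{junction}, with one link on its \emph{narrow} side and two on its \emph{wide} side. A source is simple, and has no link on the side where a port was cut.
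  \item[(N3)] The special connectors are those on the narrow sides of junctions, with $k$ linked to the junction.
  \item[(N4)] A chain of simple relays that leads from a junction to a junction, or to the switch, has at least three relays.
\end{description}
A connector is \emph{remote} if it is not linked to a junction in the network.
Remote connectors are plain.
By (N4), every connector has an end at a simple relay whose other connector, if any, is remote.

From now on, all positions are reached by playing in a network.
A gadget keeps its name as it decays.
It is \emph{intact} if it is still as in \cref{fig:gadgets}.
A side of a relay is \emph{lit} if its two ports have type~2, that is, if they are at the vertex of degree~3 of a piece $\pc3$ or $\pc{322}$.
Cutting a port of an intact relay lights the opposite side.
Seen from one of its sides, a simple relay is \emph{loaded} if it is intact and its opposite side is linked to a piece~$\pc2$.

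Ports of type 2 only occur at vertices of degree~3.
So a linked port of type~2 is on a lit side, or is a port $a$, or belongs to $c$.
In particular, the ends of plain connectors and the ports $k$ never have type~2.
Note also that a plain connector that is not intact is a piece $\pc2$ with one link, or has no link.
It follows that a piece is in two clashes only if it is $c$ or has a lit wide side, and that it is then linked to two pieces $\pc2$.

We assign \emph{weights} as follows.
\begin{itemize}
  \item Two clashes of the same piece form a \emph{double clash}, of total weight~3.
  \item A clash between a port $a$ and a loaded relay is \emph{masked}, and has weight~0.
  \item Every other clash is \emph{ordinary}, and has weight~6.
\end{itemize}
Let $\Phi(P) \in \{0,\dots,7\}$ be the xor of $b(P)$ and of all the weights.
The \emph{shift} of a move from $P$ to $Q$ is $\Phi(P) \oplus \Phi(Q)$.
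The switch is \emph{on} as long as $c$ has its double clash, and \emph{off} afterwards.

The formula $\Phi$ can fail when too much happens near a junction.
Let $J$ be a junction that is intact or whose wide side is lit.
A \emph{defect} of $J$ is one of the following:
\begin{description}
  \item[(D1)] a link on the wide side whose connector is a piece $\pc2$;
  \item[(D2)] a link on the wide side whose connector is intact and leads to a loaded relay;
  \item[(D3)] if $J$ is intact, a link on the narrow side whose connector is not intact.
\end{description}
Other junctions have no defect.
A position is \emph{tame} if every junction has at most one defect or has a double clash, and no intact junction has its narrow side linked to a piece~$\pc2$.

\begin{lemma}\label{lem:formula}
  If $P$ is tame and the switch is off, then $\sg(P)=\Phi(P)$.
\end{lemma}

We prepare the proof with two observations, both read from \cref{tab:pieces}.

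\begin{observation}\label{obs:cut}
  Let a connector be a piece $\pc{222}$ or $\pc{3322}$.
  Let $W$ be a simple relay at one of its ends, such that the other connector of $W$, if any, is plain.
  Suppose that this end is cut, alone or in a double cut.
  Then $t \in \{1,2,3\}$, and the opposite end gets type~3.
  Apart from the effect of this new type, no weight changes, with one exception.
  If the move is a double cut and $W$ is loaded, then $t=3$ and an ordinary clash appears at~$W$.
\end{observation}

Indeed, the port that is cut has type~1.
The other link of $W$ is a clash exactly when that side is lit and the plain connector there is a piece $\pc2$.
A cut on our side lights that side if $W$ is intact, and otherwise does not change whether it is lit.

\begin{observation}\label{obs:remove}
  The following moves are available, and none of them creates a defect or links a piece $\pc2$ to a port of a narrow side.
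  \begin{description}
    \item[(R1)] An ordinary clash can be removed with shift $t \oplus 6$, for each $t \in \{0,1,2,3\}$.
    In this order: double cut it, play the last vertex of the piece $\pc3$ or $\pc{322}$, cut its port of type~2, cut its port of type~3.
    The first three moves remove a double clash, with shift $t \oplus 3$.
    \item[(R2)] Let a piece $\pc2$ be linked to an intact relay whose opposite side is linked only to ports of type~1.
    It can be removed with shift $1$, $2$, or $3$: double cut the link, play the piece, or cut its port.
    If it is the only piece $\pc2$ on its side, cutting a port on the opposite side has shift~$5$.
    \item[(R3)] Let a piece $\pc{3222}$ be linked by $k$ to an intact junction.
    This link can be removed with shift $1$, $2$, or $3$: play $v_2$, play $v_4$, or cut $k$.
    Cutting a port on the wide side has shift~$5$.
  \end{description}
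\end{observation}

In (R1), a new clash could only come from a side that becomes lit, or from a piece $\pc3$ that becomes $\pc2$.
The first case needs the clash to be masked.
In the second case, no other link of the piece leads to a port of type~2.
The moves of shift $5=3 \oplus 6$ in (R2) and (R3) light the side that faces the given piece, and so create one ordinary clash.

\begin{proof}[Proof of \cref{lem:formula}]
  We check the three conditions of \cref{lem:criterion} for the tame positions in which the switch is off.
  Let $P$ be such a position.

  \begin{claim}\label{clm:a}
    A move from $P$ to a tame position has a nonzero shift.
  \end{claim}
  \begin{claimproof}
    Suppose that no double clash appears or disappears.
    The shift is then $t$ or $t \oplus 6$, so we may assume that $t=0$ and that the move is the double cut of a clash.
    If this clash is ordinary, the shift is 6 by (R1).
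    If it is masked, the move lights the side of the loaded relay that faces the piece $\pc2$.
    One ordinary clash appears, and the shift is again~6.

    Suppose that a double clash appears at a junction $J$.
    Since an intact junction of $P$ does not have two defects, the wide side of $J$ was already lit, with one clash.
    The move cuts the second connector at its other end.
    The relay there is not loaded, or $J$ would have had two defects.
    By \cref{obs:cut}, the shift is $t \oplus 6 \oplus 3=t \oplus 5 \neq 0$.

    Suppose that a double clash disappears.
    If the side stays lit, one piece $\pc2$ is removed and the shift is $t \oplus 5$.
    Otherwise the move is the double cut of a clash, or a play or cut in a piece $\pc3$ or $\pc{322}$.
    Then $t \in \{0,1,2\}$, and the shift is $t \oplus 3$.
    No other weight changes, since the only other link of that piece joins a port of type~1 to a port~$k$.
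  \end{claimproof}

  \begin{claim}\label{clm:b}
    If a move of shift $\sigma$ leads from $P$ to a position that is not tame, then some reply of shift $\sigma$ leads to a tame position.
  \end{claim}
  \begin{claimproof}
    Only a change in a connector can destroy tameness.
    By (N4), this concerns a single junction $J$, which gains at most one defect.
    In the first three cases below, $J$ has one old defect and gains a second one.

    \subparagraph*{The new defect is (D2).}
    The connector behind the loaded relay was cut at its far end.
    By \cref{obs:cut}, $\sigma \in \{1,2,3,5\}$.
    We apply (R2) to the loaded relay, which removes the new defect.

    \subparagraph*{The new defect is (D1).}
    A connector of the wide side was cut at its other end.
    The relay there was not loaded, since otherwise a defect (D2) would merely be traded for (D1).
    By \cref{obs:cut}, $t \in \{1,2,3\}$ and weights change only at $J$.

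    If the wide side is lit, the old defect is (D2), since a double clash is tame.
    So an ordinary clash has appeared, $\sigma=t \oplus 6$, and we remove this clash by (R1).
    If $J$ is intact, then $\sigma=t$.
    If its narrow side is linked to a piece $\pc{3222}$, we remove that defect by (R3).
    Otherwise the narrow side is linked to a port of type~1 or to nothing, and we apply (R2) to the new piece~$\pc2$.

    \subparagraph*{The new defect is (D3).}
    Here $J$ is intact, and the special connector was intact.
    The piece now holding $k$ is $\pc{3222}$, $\pc{322}$, $\pc{2322}$, $\pc{222}$, or $\pc{22}$.

    If it is $\pc{3222}$, then $a$ was cut, and $\sigma \in \{1,2,3,5\}$ by \cref{obs:cut}.
    We apply (R3).

    If it is $\pc{322}$ and an ordinary clash has appeared at $a$, then $\sigma=2 \oplus 6$.
    We play the middle vertex of this piece.
    This has basic shift 2, turns $k$ into a spare, and gives type 3 to~$a$.
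    Both the clash and the new defect disappear.

    In all other cases no weight has changed, $\sigma \in \{1,2,3\}$, and $k$ has type~1.
    We apply (R2) to the piece $\pc2$ that causes the old defect.

    \subparagraph*{A piece $\pc2$ appears on the narrow side of the intact junction $J$.}
    It comes from a cut in $\pc{222}$, or from a play in $\pc{2222}$ or $\pc{3222}$.
    So $J$ already had the defect (D3), and thus has no other one.
    We have $\sigma \in \{1,2,3,5\}$, by \cref{obs:cut} in the case of a cut.
    We apply (R2) to~$J$.
  \end{claimproof}

  \begin{claim}\label{clm:c}
    For every $x<\Phi(P)$, some move of shift $d := \Phi(P) \oplus x$ leads to a tame position.
  \end{claim}
  \begin{claimproof}
    We partition the pieces and spares into blocks, so that $\Phi(P)$ is the xor of the contributions of the blocks.
    Below, $g \in \{0,1\}$ is the value of the piece $\pc3$ or $\pc{322}$ that holds the port of type~2.
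    Note that a piece with a linked port of type~3 has value~2.
    \begin{itemize}
      \item The two pieces of an ordinary clash contribute $g \oplus 2 \oplus 6 \in \{4,5\}$.
      \item The three pieces of a double clash contribute $g \oplus 3$.
      \item The two pieces of a masked clash, with the piece $\pc2$ that loads the relay, contribute $g$.
      \item Every other piece or spare is a block on its own, and contributes its value.
    \end{itemize}
    Choose a block whose contribution has a 1 at the leading bit of $d$.

    For an ordinary clash, either $d \geqslant 4$ and we use (R1), or $d=1$ and we cut the port at $v_3$ of $\pc{322}$.
    For a double clash, (R1) provides the shifts $1,2,3$.
    For a masked clash, $d=1$ and we play $v_3$ in $\pc{322}$.

    For a block on its own, it is enough to reach each smaller value without changing a weight or creating a defect.
    A spare is deleted.
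    The pieces $\pc2$, $\pc{32}$, $\pc{322}$, and $\pc{2222}$ reach each smaller value by a move that leaves only spares.
    The pieces $\pc{33}$ and $\pc{3222}$ have at most one linked port, and reach 0 and 1 by moves that delete it.
    A piece $\pc{323}$ reaches 1 by leaving only spares, and 0 by playing $v_2$, which preserves all types.
    A piece $\pc{3322}$ moves to $\pc2\st\st$, $\pc3\st$, or $\pc{32}\st$ by playing $v_2$, $v_4$, or $v_3$.
    Each of these moves removes the link at $k$, and removes the link at $a$ or keeps $a$ at type~1.
    A piece $\pc{222}$ reaches 0 and 1 by leaving only spares.

    It remains to treat $\pc{222}$ and $d=1$.
    Cutting one end leaves a piece $\pc2$ at the other end.
    If the piece comes from a relay, at most one of its ends is linked to a port $a$, and we leave the piece $\pc2$ at another end.
    If it is a connector, consider an end at a simple relay $W$ whose other connector, if any, is remote.
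    For a special connector, this is the end opposite to~$k$.
    If this end is not linked to a lit side, we leave the piece $\pc2$ there.
    This creates no clash and no defect, and masks nothing.
    Otherwise the lit piece of $W$ is in no clash, and playing its last vertex has shift~1.
  \end{claimproof}
  \cref{clm:a,clm:b,clm:c} are the conditions (a), (b), and (c) of \cref{lem:criterion}.
\end{proof}

\subsection{The moves that the players can afford}

The switch plays the role of Bonnet's special vertex.

\begin{lemma}\label{lem:switch}
  Let $P$ be tame, with the switch on.
  The player to move wins if the switch is intact and $\Phi(P) \notin \{0,5\}$, or if $h_1$ is gone and $\Phi(P) \notin \{0,4,5\}$.
\end{lemma}
\begin{proof}
  Each move below turns the switch off, and leaves a tame position.
  \begin{center}
  \begin{tabular}{@{}lccc@{}}
    \toprule
    Move & Basic shift & Change of weight & Shift\\
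    \midrule
    cut a port of $c$ & 2 & $3 \to 0$ & 1\\
    play $c$ & 1 & $3 \to 0$ & 2\\
    double cut $h_2c$ or $ch_3$ & 0 & $3 \to 0$ & 3\\
    double cut $h_1h_2$ & 1 & $3 \to 6$ & 4\\
    cut a port of $h_2$ or $h_3$ & 3 & $3 \to 6$ & 6\\
    play $h_2$ or $h_3$ & 2 & $3 \to 6$ & 7\\
    \bottomrule
  \end{tabular}
  \end{center}
  Only the move of shift 4 needs $h_1$.
  By \cref{lem:formula}, the move of shift $\Phi(P)$ reaches value~0.
\end{proof}

Now fix a network with $\Phi=0$, and call the first player Maker and the second player Breaker.
A relay is \emph{fired} if it is a piece $\pc{322}$; this includes the sources.
A connector is \emph{used} if it is not intact, has at most one link, and this link, if any, goes to a lit side.
We single out four kinds of moves.

\begin{description}
  \item[Firing.] An intact connector joins a lit side without a clash to an intact relay $R$.
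  The move is the double cut of its link with $R$.
  It fires $R$, lighting the side opposite to the connector.
  The connector becomes used, and forms an ordinary clash with the first lit side.
  The shift is $3 \oplus 6=5$.
  \item[Pass.] A play or cut of shift 5 in a used connector.
  In particular, the clash left by a firing can be \emph{resolved} by cutting its port of type~3.
  \item[Sabotage.] A junction $J$ has a lit wide side with one clash.
  The other connector of this side is intact, and leads to an intact relay $W$.
  The move loads $W$, by cutting the next connector at its far end, where it meets a relay $W'$.
  \item[Finishing move.] The last relay is lit on the side of the last connector, and Maker double cuts the link between this connector and $h_3$.
\end{description}

A sabotage is \emph{answered} at once by the move (R2) of the same shift on $W$, after which the saboteur is to move again.
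A position is \emph{regular} if it arises from the network by firings, passes, and answered sabotages.
By induction, a regular position has the following properties.
\begin{description}
  \item[(P1)] The switch and the last connector are intact.
  \item[(P2)] Every relay is intact, or fired, or has no link. A fired simple relay has no link on its unlit side.
  \item[(P3)] Every connector is intact or used, and no wide side has a double clash.
  \item[(P4)] We have $\Phi=0$ at Maker's turn, and $\Phi=5$ at Breaker's turn.
\end{description}
Let us check this for a sabotage.
By (P3), $W'$ is not loaded, so the shift is $t \in \{1,2,3\}$ by \cref{obs:cut}.
After the answer, the connector between $W$ and $W'$ is gone, and there is one further effect:
\begin{itemize}
  \item if $t=1$ (a single cut), $W$ is fired by the answer, with its lit side towards $J$;
  \item if $t=2$, $W'$ was lit towards $W$ and now has no link;
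  \item if $t=3$, $W'$ was intact and is now fired, with its lit side away from $J$.
\end{itemize}
So (P1)--(P4) are preserved.

A regular position is tame, and its only possible defects are clashes on lit wide sides.
At Breaker's turn, $\Phi \geqslant 4$, so there is an ordinary clash.
Hence Breaker can always pass.

\begin{lemma}\label{lem:regular}
  In a regular position, the finishing move wins.
  Every other move that is not a firing, a pass, or a sabotage loses.
\end{lemma}
\begin{proof}
  Let the move lead from the regular position $P$ to $Q$, with shift $\sigma$.

  \subparagraph*{The move is inside the switch.}
  If it is listed in the proof of \cref{lem:switch}, then $\sigma \notin \{0,5\}$.
  So $\sg(Q)=\Phi(Q) \neq 0$, and the move loses.
  Otherwise it is a play or cut in $h_1$, and $\sigma \in \{2,3\}$.
  Then $\Phi(Q) \in \{2,3,6,7\}$, and the move loses by \cref{lem:switch}.

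  \subparagraph*{The move is the double cut between $h_3$ and the last connector.}
  It turns the switch off, and $Q$ is tame.
  The basic shift is 3, and the weight of the switch goes from 3 to~6.
  An ordinary clash appears if the last relay is lit on the side of the connector.
  So $\sigma=0$ in that case, and $\sigma=6$ otherwise.
  Thus $\sg(Q)=0$ exactly for the finishing move.

  \subparagraph*{The move does not touch the switch.}
  Suppose that $Q$ is not tame.
  No single move in $\pc{3322}$ leaves a piece $\pc2$ at $k$.
  So a junction with a clash on its wide side has gained a second defect, without getting a double clash.
  This defect is (D2), and the move is a sabotage.

  Now let $Q$ be tame.
  Playing $h_3$ in both $P$ and $Q$ and applying \cref{clm:a} shows that $\sigma \neq 0$.
  If $\sigma \neq 5$, then $\Phi(Q) \notin \{0,5\}$, and the move loses by \cref{lem:switch}.

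  Finally let $\sigma=5$.
  A move that creates a double clash has shift $t \oplus 5$ with $t \neq 0$.
  So we must have $t=3$, and the weights change by~6.
  No play or cut in a fired relay has $t=3$.
  A play or cut with $t=3$ in an intact connector leaves only ports of type 1 in its links.
  One in an intact relay creates no clash, as this relay is linked only to intact connectors.
  Unlinked pieces do not affect the weights.
  So if the move is not a double cut, it is a pass.
  A double cut with $t=3$ involves ports of types 1 and~3.
  By (P2) and (P3), they belong to an intact connector and an intact relay.
  The weights change by 6 only if the other end of the connector is linked to a lit side without a clash.
  The move is then a firing.
\end{proof}

\subsection{The reduction}

We can now prove the main result.

\begin{proof}[Proof of \cref{thm:main}]
  A position is given by its rotation system and by the nesting of its components.
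  Each move lowers the total number of lives by one, so plays have linear length.
  Positions and moves have descriptions of polynomial size.
  Exploring the game tree depth first thus shows that \textsc{Sprouts} is in \PSPACE.

  For hardness, let $(\Lambda,s,s',U)$ be an instance of \textsc{Planar Hex}.
  By \cref{lem:stub}, it is enough to build a planar network that the first player wins if and only if Maker wins this instance.

  \medskip
  \textbf{Construction.}
  A \emph{wire} is a chain of connectors and simple relays, and its \emph{length} is its number of relays.
  Wires have length 5 unless stated otherwise, and their connectors are chosen according to (N3).
  Most wires will be directed.
  A junction is then a \emph{fork} if it is entered by its narrow side and left by its wide side, and a \emph{merge} in the opposite case.
  See \cref{fig:ring} for what follows.
  \begin{itemize}
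    \item Each vertex $v$ of $\Lambda$ becomes a \emph{ring}, a clockwise cycle of junctions joined by wires.
    For each edge at $v$, in clockwise order, the ring has a fork followed by a merge.
    \item Each edge $uv$ becomes two \emph{channels}, one in each direction.
    The channel from $u$ to $v$ leaves the corresponding fork of $u$.
    It consists of a wire, a merge $B$, a \emph{main wire}, a merge $A$, and a wire into the corresponding merge of $v$.
    The remaining wide ports of $A$ and $B$ are joined by an undirected wire of length~3, the \emph{bypass}.
    \item The ring of each $v \in U$ has one more fork.
    An undirected wire inside the ring, the \emph{fuse}, joins its remaining port to the wide side of a new junction $V_v$.
    Each of the two other links of $V_v$ goes, through a single connector, to a new source.
    \item The ring of $s'$ has one more fork, from which the \emph{final wire} leads to the switch.
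    \item The ring of $s$ has one more merge, entered by the \emph{initial wire}, which starts at the \emph{main source}.
    This wire has length $N+1$, where $N$ is the number of relays outside of it.
  \end{itemize}
  We add at most one unlinked piece $\pc2$ and at most one spare, so that $\Phi=0$.
  The result is a network, and it is computed in polynomial time.
  It is planar, since the two channels of an edge can be drawn side by side along that edge.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[j/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.6mm},src/.style={rectangle,fill,inner sep=2.2pt},font=\small,>=stealth]
  \draw (0,0) circle (1.5);
  \draw (9,0) circle (1.5);
  \draw[->] (100:1.5) arc (100:80:1.5);
  \draw[->] (9,0) ++(100:1.5) arc (100:80:1.5);
  \node at (0,-1.85) {ring of $u \in U$};
  \node at (9,-1.85) {ring of $v \notin U$};
  \node[j] (fu) at (1.41,.51) {f};
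  \node[j] (mu) at (1.41,-.51) {m};
  \node[j] (mv) at (7.59,.51) {m};
  \node[j] (fv) at (7.59,-.51) {f};
  \node[j] (B) at (3.3,.51) {$B$};
  \node[j] (A) at (5.7,.51) {$A$};
  \node[j] (B2) at (5.7,-.51) {$B$};
  \node[j] (A2) at (3.3,-.51) {$A$};
  \draw[->] (fu)--(B); \draw[->] (B)-- node[below]{main wire} (A); \draw[->] (A)--(mv);
  \draw[->] (fv)--(B2); \draw[->] (B2)--(A2); \draw[->] (A2)--(mu);
  \draw[dashed] (B) to[out=130,in=130,looseness=1.1] node[above]{bypass} (A);
  \draw[dashed] (B2) to[out=-50,in=-50,looseness=1.1] (A2);
  \node[j] (K) at (-1.5,0) {f};
  \node[j] (V) at (0,0) {$V_u$};
  \node[src] (s1) at (.75,0) {};
  \node[src] (s2) at (-.5,-.7) {};
  \draw[dashed] (K)-- node[above]{fuse} (V);
  \draw (V)--(s1); \draw (V)--(s2);
\end{tikzpicture}
\caption{The part of the network for an edge $uv$. Circles are junctions (f for a fork, m for a merge), and squares are sources. The wide side of $V_u$ faces left.}
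\label{fig:ring}
\end{figure}

  We say that $v \in U$ is \emph{claimed by Breaker} if $V_v$ is fired through its narrow side, and \emph{claimed by Maker} if it is fired through its wide side.
  As long as $V_v$ is intact, both firings are available from the two sources.
  A relay of a directed part is fired \emph{forward} if its exit side is lit, and \emph{backward} otherwise.

  The \emph{parent} of a relay fired by a firing is the relay whose lit side was used.
  If $W'$ is fired by a sabotage at $J$, its parent is $J$.
  A relay $W$ fired by the answer to a sabotage has no parent.
  It never becomes a parent either, since its lit side faces a fired junction.
  For every other fired relay, following the parents gives a \emph{trace} from a source to that relay.
  A trace repeats no relay, and leaves each relay by the side opposite to the one it entered.

  \begin{claim}\label{clm:trace}
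    A trace from the main source fires no relay backward.
    Any other trace fires no relay of a ring or of the final wire forward, and it continues beyond its junction $V_v$ only if Breaker claimed $v$.
    Unless it fires some merge $B$ backward, it then stays within the fuse of $v$, the ring of $v$, and the channels entering this ring.
  \end{claim}
  \begin{claimproof}
    Bypasses are attached to entry sides, and fuses to exit sides.
    So a trace from the main source moves forward until it possibly enters a fuse, and then ends at $V_v$ at the latest.

    Any other trace goes first to some $V_v$.
    It can continue only if the wide side of $V_v$ is lit.
    It then follows the fuse, enters the ring by an exit side, and moves backward.
    It can only change direction through a bypass.
    As it meets $A$ before $B$ in a channel, it must take the bypass from $A$ to $B$.
    It then moves forward on the main wire, where it ends, since it has already visited $A$.
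    Finally, leaving a channel backward requires firing its merge $B$ backward.
  \end{claimproof}

  In both strategies below, the player answers every sabotage, and refutes every losing move by \cref{lem:regular}.
  So we only describe what the player does after a firing or a pass, and on the first turn.
  Since the game is finite, it suffices that the prescribed move always exists and, for Breaker, that the finishing move never becomes available.

  \begin{claim}\label{clm:breaker}
    If Breaker wins the instance of \textsc{Planar Hex}, then the second player wins the network.
  \end{claim}
  \begin{claimproof}
    For $v \in U$, let $\kappa_v$ be the path of relays that starts at $V_v$, follows the fuse, and then goes backward around the ring until it has visited all its junctions.
    Breaker applies the first suitable rule.
    \begin{enumerate}
      \item If Maker has just fired a relay from a wide side, he resolves the resulting clash.
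      \item If some $V_v$ is intact, he claims a vertex according to his winning strategy.
      \item If $\kappa_v$ has an intact relay for some $v$ that he has claimed, he fires the first one.
      \item He passes.
    \end{enumerate}

    Consider the period before the main source's trace leaves the initial wire.
    We show that rule~3 is legal during this period.
    By \cref{clm:trace}, no trace traverses $\kappa_v$ in the wrong direction.
    Moreover, no wire of $\kappa_v$ is sabotaged.
    This would need a lit wide side next to the wire, with a clash on its other link at Maker's turn.
    The wide sides of the forks of the ring are not lit.
    The other wide link of $V_v$ leads to a source, so no firing from $V_v$ uses it.
    At a merge of the ring, Breaker never fires through the other link, and rule~1 removes the clash if Maker does.
    Thus the first intact relay of $\kappa_v$ is joined by an intact connector to a lit side without a clash.

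    For the trace of the main source to leave the initial wire, Maker has to fire its $N+1$ relays one by one.
    After each of these firings, Breaker applies rule 2 or 3 if he still can, and each such move fires one of the other $N$ relays.
    So these two rules are exhausted within the period.
    Breaker has answered every claim of Maker, hence his vertices separate $s$ from $s'$ in~$\Lambda$.
    All the junctions of their rings are fired backward.

    Suppose that the last relay is later fired forward.
    By \cref{clm:trace}, its trace starts at the main source, and goes forward through the rings of a walk from $s$ to $s'$.
    One of these rings is Breaker's, a contradiction.
    So Maker never gets the finishing move, while Breaker can always pass.
  \end{claimproof}

  \begin{claim}\label{clm:maker}
    If Maker wins the instance of \textsc{Planar Hex}, then the first player wins the network.
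  \end{claim}
  \begin{claimproof}
    Maker plays the finishing move as soon as it is available.
    Until then, she applies the first suitable rule.
    \begin{enumerate}
      \item Suppose that in some channel $A$ is fired backward, $B$ is intact, and Breaker has just fired $A$ or a relay of the main wire.
      She fires the first intact relay on the way from $A$ to $B$ through the bypass, $B$ included.
      \item If Breaker has just fired a relay from a wide side, she resolves the resulting clash.
      \item If some $V_v$ is intact, she claims a vertex according to her winning strategy.
      \item She fires the next relay of a path $\pi$, defined below.
    \end{enumerate}

    \subparagraph*{No merge $B$ is ever fired backward.}
    For this to happen, $A$ must first be fired backward while $B$ is intact, and only Breaker does so.
    Maker then immediately fires the first relay of the bypass.
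    So the bypass cannot be sabotaged from $A$.
    It cannot be entered or sabotaged from $B$ either, as the wide side of $B$ is not lit.
    Hence rule~1 remains legal.
    On the main wire, a sabotage at $A$ can only fire one of the first two relays.
    Before reaching $B$, Breaker must therefore fire the third, fourth, and fifth relays.
    Maker responds to each of these firings.
    The bypass has length~3, so $B$ is fired forward by her third response at the latest.

    \subparagraph*{Maker wins the game on $\Lambda$.}
    While some $V_v$ is intact, rule~3 applies after each claim of Breaker, and after each firing on the initial wire.
    Since $|U| \leqslant N$, all the free vertices are claimed before the trace of the main source leaves this wire.
    Maker then owns a path from $s$ to $s'$ in $\Lambda$.
    Let $\pi$ be the corresponding directed path of relays, from the main source to the last relay.
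    It only uses the initial and final wires, rings of Maker, and channels between such rings.
    By the previous paragraph and \cref{clm:trace}, only the traces from the main source ever meet $\pi$, and they fire its relays forward.

    \subparagraph*{Maker reaches the end of $\pi$.}
    Let $z$ be the last fired relay on $\pi$.
    We show that, at Breaker's turn, all the relays and connectors of $\pi$ after $z$ are intact, and the lit side of $z$ has no clash.
    This holds when the last free vertex is claimed, since $z$ is then on the initial wire or is the main source.

    A firing of a later relay of $\pi$ moves $z$ to that relay, and preserves the property.
    If Breaker fires a relay outside of $\pi$ from $z$, then $z$ is a fork.
    Rule~1 does not apply, and rule~2 removes the clash.
    No other firing or pass affects the property.

    It remains to exclude a sabotage of a wire of $\pi$ that has a connector after $z$.
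    The junction at the head of this wire, if any, is intact.
    The junction at its tail, if any, is intact, or is $z$, or comes before $z$.
    In the first two cases it has no clash on a lit side.
    In the third case $z$ lies on the wire, so the first relay of the wire is no longer intact.
    Thus no such sabotage is possible.

    Consequently rule~4 is legal until $z$ is the last relay, and then Maker has the finishing move.
  \end{claimproof}

  \cref{clm:breaker,clm:maker} show that the reduction is correct.
  The restrictions on the \textsc{Sprouts} position come from \cref{lem:stub}.
\end{proof}

\subparagraph*{AI disclosure.}
This paper, including its proofs, was produced by an AI system.
\Cref{tab:pieces} and the case analyses have not been checked by a separate program.

\end{document}
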